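\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Graded characters and generalized exponents in Verlinde categories}
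\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p$ greater than its Coxeter number $h$, with Lie algebra $\g$. When it is formed in the Verlinde category of $G$, the symmetric algebra $S(\g)$ has finite length. We prove analogues for this algebra of the theorems of Chevalley, Hesselink and Broer, for all root systems and all $p>h$. The graded multiplicity of a simple object in $S(\g)$ is an explicit periodic sum of Lusztig $q$-analogues. This sum is therefore a palindromic polynomial with nonnegative coefficients. It describes a filtration on fusion spaces and deforms a Verlinde number of genus one. The invariants of $S(\g)$ form a complete intersection whose Hilbert series is the rational $q$-Catalan number of parameter $p-h$. The covariants of a small representation are given by the corresponding graded parking space.

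Kostant's generalized exponents are recovered when $p$ tends to infinity. For $p=2n+2n'+1$, the graded multiplicities for $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n'}$ are exchanged by conjugation of partitions. The duality found by Lecouvey in infinite rank is the limit of this identity of polynomials.
\end{abstract}

\section{Introduction}

Consider a complex simple Lie algebra $\g$ of rank $r$, with Weyl group $W$, root lattice $Q$, Coxeter number $h$, exponents $m_1\le\dots\le m_r$ and degrees $d_i=m_i+1$. Let $K_{\lambda,\mu}(q)$ be Lusztig's $q$-analogue of the multiplicity of the weight $\mu$ in the irreducible module $V(\lambda)$ \cite{Lus}. By theorems of Kostant \cite{Kos} and Hesselink \cite{Hes}, the symmetric algebra of $\g$ decomposes according to the formula
\begin{equation}\label{hes}
\sum_{k\ge0}[\Sym^k(\g):V(\lambda)]\,q^k=\frac{K_{\lambda,0}(q)}{\prod_{i=1}^r(1-q^{d_i})}.
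\end{equation}
The denominator reflects Chevalley's description of the invariants. The exponents of $q$ in the numerator are the generalized exponents of $V(\lambda)$. They are the jumps of the Brylinski--Kostant filtration on the zero weight space $V(\lambda)_0$ \cite{Bry,JLZ}. When $\lambda$ is small, that is when $\lambda\in Q$ and twice a root is never a weight of $V(\lambda)$, Broer \cite{Bro} showed that (\ref{hes}) is also the graded multiplicity of the $W$-module $V(\lambda)_0$ in $\Sym(\h)$. For positive formulas for the Lusztig $q$-analogues, see \cite{LL,GILL,FZ} and the references there.

Lecouvey \cite{Lec} studied (\ref{hes}) for the orthogonal and symplectic Lie algebras when the rank tends to infinity. He proved that the limits exist and satisfy
\begin{equation}\label{lecdual}
K^{\mathfrak{so}}_{\lambda,\emptyset}(q)=K^{\mathfrak{sp}}_{\lambda',\emptyset}(q),
\end{equation}
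where $\lambda'$ is the conjugate of the partition $\lambda$. He also observed that (\ref{lecdual}) fails in finite rank.

\bigskip

We show in this paper that the theory summarized by (\ref{hes}) has a counterpart at finite level, and that the duality then holds in finite rank. Let $p>h$ be a prime. The Verlinde category is the quotient of the category of tilting modules in characteristic $p$ by the negligible morphisms \cite{GK,GM}. It is semisimple, and its tensor products follow the fusion rules. Unlike its analogue for quantum groups, it is a \emph{symmetric} tensor category. The adjoint representation thus has symmetric powers $S^k(\g)$ in this category, and we set
\[
M_\lambda(q)=\sum_{k\ge0}[S^k(\g):V(\lambda)]\,q^k .
\]
Our first result (Theorems \ref{th_char} and \ref{th_hes}) is the formula
\begin{equation}\label{main1}
M_\lambda(q)=\frac{(1-q^p)^r}{\prod_{i=1}^r(1-q^{d_i})}\ \sum_{\nu\in Q}K_{\lambda,p\nu}(q).
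\end{equation}
The sum is infinite and involves Lusztig $q$-analogues at nondominant weights, which have coefficients of both signs. Nevertheless the right hand side is a palindromic polynomial with nonnegative coefficients. Its value at $q=1$ is the trace of the fusion matrix of $V(\lambda)$. It records the jumps of a natural filtration on the corresponding fusion spaces (Theorem \ref{th_filt}), which plays the part of the Brylinski--Kostant filtration.

We next determine the algebra of invariants of $S(\g)$ (Theorem \ref{th_inv}). It is a complete intersection whose equations are the coefficients of the Frobenius map of $\h^*$, and
\begin{equation}\label{main2}
M_0(q)=\prod_{i=1}^r\frac{1-q^{\,p-h+m_i}}{1-q^{d_i}} .
\end{equation}
This is the rational $q$-Catalan number of $W$ with parameter $p-h$. Comparing (\ref{main1}) and (\ref{main2}), we obtain a discrete version of Macdonald's constant term identity for the Hall--Littlewood weight, valid at every level prime to the bad primes (Corollary \ref{cor_ct}). The analogue of Broer's theorem (Theorem \ref{th_small}) identifies the covariants of a small representation. It gives
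\begin{equation}\label{main3}
M_\lambda(q)=\frac1{|W|}\sum_{w\in W}\tr(w\mid V(\lambda)_0)\,\frac{\det(1-q^{p-h}w)}{\det(1-qw)}\qquad(\lambda\text{ small}).
\end{equation}
The quotient of determinants is the character of the graded parking space of Haiman \cite{Hai}, and of the finite-dimensional modules of rational Cherednik algebras \cite{BEG,Gor}. For arbitrary $\lambda$, the right hand side of (\ref{main3}) is a coefficientwise upper bound for $M_\lambda(q)$. Finally, for $p=2n+2n'+1$ and $|\lambda|$ even, we prove (Theorem \ref{th_dual}) that
\begin{equation}\label{main4}
M_\lambda^{\mathfrak{so}_{2n+1}}(q)=M_{\lambda'}^{\mathfrak{sp}_{2n'}}(q).
\end{equation}
Formula (\ref{hes}) is the limit of (\ref{main1}) for $p\to\infty$, and (\ref{lecdual}) is the limit of (\ref{main4}) for $n,n'\to\infty$.

\bigskip

The main obstacle is that $S(\g)$ extends up to degree $r(p-h-1)$, whereas $S^k(\g)$ is cut out by a symmetrizer only for $k<p$. Molien's formula is false in higher degrees. We compute the correction by letting the truncated current algebra $\g\otimes\F[\epsilon]/(\epsilon^p)$ act on a $p$-complex. The resulting character formula is then used to identify $S(\g)$ with the associated graded of a semisimple algebra, whose centre consists of functions on a finite set. The structure of the invariants and covariants follows from the geometry of this set.

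Let us indicate the closest earlier work. The symmetric powers in the Verlinde category of $SL_2$, and their invariants, were computed by Etingof, Ostrik and Venkatesh \cite{EOV}; we use their vanishing result. The decomposition of $S(\g)$ \emph{without its grading} is closely related to the descriptions of Verlinde categories by group schemes in \cite{Ven,CEO}, and we do not claim it as new. Our $p$-complex is modelled on those of Troesch \cite{Tro}. Expanding the Frobenius map on a basis of logarithmic vector fields is a device from the theory of free arrangements over finite fields (see \cite{Yos}). The construction of Section \ref{sec_hsop} adapts Saito's primitive derivation \cite{Sai}, and should be compared with the singular polynomials of Feigin and Silantyev \cite{FS}. Level--rank duality for fusion rules of types $B$ and $C$ is well known (see \cite{BB}); what we add is the grading. To our knowledge, formulas (\ref{main1})--(\ref{main4}) are new in this generality.

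\bigskip

The paper is organized as follows. Section 2 collects the facts that we need on invariants, Lusztig $q$-analogues and Verlinde categories. In Section 3 we compute the graded character of $S(\g)$, prove (\ref{main1}) and construct the filtration on fusion spaces. Section 4 is devoted to invariants and covariants. In Section 5 we prove the duality, take limits and give some explicit formulas.

\section{Background}

\subsection{Conventions and invariant theory}

From now on $\F$ is an algebraically closed field of characteristic $p$, and $G$ is a simple simply connected group over $\F$ with Lie algebra $\g$. \emph{We always assume $p>h$.} We write $R$, $R^+$ and $P$ for the roots, the positive roots and the weight lattice. We denote by $\rho$ the half sum of the positive roots, by $\theta$ the highest root and by $\alpha_0$ the highest short root. Recall that
\[
m_i+m_{r+1-i}=h,\qquad d_r=h>d_{r-1},\qquad \dim\g=r(h+1).
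\]
We set $N=r(p-h-1)=rp-\dim\g$.

The prime $p$ divides neither $|W|$ nor $[P:Q]$, and it is not bad for $R$. For any subset $\Sigma\subset R$, only bad primes divide the order of the torsion subgroup of $Q/\mathbb Z\Sigma$ \cite[I.4]{SS}. The representations of $W$ over $\F$ are semisimple and lift to characteristic zero. Their traces are understood as Brauer characters.

Put $\h^*=P\otimes\F$ and $\F[\h^*]=\Sym(\h)$. A point $x\in\h^*$ is \emph{regular} if $\langle x,\alpha^\vee\rangle\ne0$ for all $\alpha\in R$. By \emph{restriction} we mean the algebra map $\Sym(\g)\to\F[\h^*]$ which kills the root vectors. It identifies $\Sym(\g)^G$ with
\[
\F[\h^*]^W=\F[c_1,\dots,c_r],\qquad \deg c_i=d_i
\]
(see \cite[\S9]{Jan}). We fix a nondegenerate $W$-invariant form on $\h^*$ and take $c_1=\frac12(x,x)$, so that $\nabla c_1=x$. The gradients $\nabla c_i$ are linearly independent at regular points. By Solomon's theorem, they form a basis over $\F[\h^*]^W$ of the $W$-equivariant polynomial maps $\h^*\to\h^*$. Both facts hold since $p\nmid|W|$ (see \cite{Sol,Kane}).

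\subsection{Lusztig $q$-analogues}

Define $\mathcal P_q$ by $\prod_{\alpha\in R^+}(1-qe^\alpha)^{-1}=\sum_\beta\mathcal P_q(\beta)e^\beta$. For $\lambda$ dominant and \emph{any} $\mu\in P$, set
\[
K_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\mathcal P_q\bigl(w(\lambda+\rho)-(\mu+\rho)\bigr).
\]
If $\chi_\lambda$ is the Weyl character, Weyl's formula gives
\begin{equation}\label{genK}
\chi_\lambda\prod_{\alpha\in R^+}\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}=\sum_{\mu\in P}K_{\lambda,\mu}(q)\,e^\mu .
\end{equation}
We shall also use Macdonald's identity \cite{Mac}
\begin{equation}\label{mac}
\sum_{w\in W}\prod_{\alpha\in R^+}\frac{1-qe^{-w\alpha}}{1-e^{-w\alpha}}=\prod_{i=1}^r\frac{1-q^{d_i}}{1-q}.
\end{equation}

\subsection{The Verlinde category}

Let $\V$ be the quotient, by the negligible morphisms, of the category of tilting $G$-modules whose weights lie in $Q$ \cite{GK,GM,AP}. It is a semisimple symmetric tensor category with unit $\mathbf 1$. Its simple objects are the Weyl modules $V(\lambda)$ with $\lambda$ in
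\[
C=\{\lambda\in Q\text{ dominant}\mid\langle\lambda+\rho,\alpha_0^\vee\rangle<p\}.
\]
These modules are irreducible and their dimensions are prime to $p$. Every morphism of $\V$ is the class of a morphism of $G$-modules. The group $W$ acts freely on the regular points of $P/pP\subset\h^*$, and the points $\lambda+\rho$ with $\lambda\in C$ represent its orbits.

Let $X$ be the group of homomorphisms from $Q$ to the complex $p$-th roots of unity. We regard its $p^r$ elements as points of the complex maximal torus of the adjoint group. Let $X^{\reg}$ be the set of $t\in X$ such that $\alpha(t)\ne1$ for all $\alpha\in R$. The characters of the negligible tilting modules vanish on $X^{\reg}$ \cite{GM,AP}. Thus each object $Y$ of $\V$ defines a function $[Y]$ on $X^{\reg}$. Put $\delta(t)=\prod_{\alpha\in R}(1-\alpha(t))$. Weyl's formula and Fourier inversion on $X$ give, for $\lambda,\mu\in C$ and $t\in X^{\reg}$,
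\begin{equation}\label{orth}
\frac1{|W|p^r}\sum_{u\in X^{\reg}}\delta(u)\chi_\lambda(u)\overline{\chi_\mu(u)}=\delta_{\lambda,\mu},
\qquad
\sum_{\nu\in C}|\chi_\nu(t)|^2=\frac{p^r}{\delta(t)} .
\end{equation}
In particular $[Y]$ determines $Y$ up to isomorphism.

For an object $Y$, let $S^k(Y)$ be the largest quotient of $Y^{\otimes k}$ \emph{in $\V$} on which the symmetric group acts trivially, and let $S(Y)=\bigoplus_kS^k(Y)$. We keep the notation $\Sym$ for ordinary symmetric powers. The module $\g$ is tilting, so that $S(\g)$ is defined. We use two facts about $SL_2$, whose irreducible module of dimension $n<p$ is denoted by $L_n$.

\begin{itemize}
\item[(A)] Restriction to a principal $SL_2$ preserves tilting modules and induces a faithful symmetric tensor functor from $\V$ to the Verlinde category of $SL_2$ (see \cite[\S4.3]{Ost}).
\item[(B)] In the latter category, $S^k(L_n)=0$ for $2\le n<p$ and $k>p-n$ \cite{EOV}.
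\end{itemize}

\subsection{Invariant tensors}

Write $T=\bigoplus_j\g^{\otimes j}$ and $T_{\le k}=\bigoplus_{j\le k}\g^{\otimes j}$. The action maps $\g\otimes Y\to Y$ are natural in the $G$-module $Y$. Hence $T$ acts naturally on the objects of $\V$, and each invariant tensor $\tau\in T^G$ defines an endomorphism of the identity functor.

\begin{lemma}\label{lem_centre}
An invariant tensor $\tau\in T_{\le k}^G$ acts on each $V(\nu)$ by the scalar $f(\nu+\rho)$, for some $f\in\F[\h^*]^W$ of degree at most $k$. The component of degree $k$ of $f$ is the restriction of the component of degree $k$ of $\tau$. Every $f\in\F[\h^*]^W$ of degree at most $k$ arises in this way. In particular, for $\lambda\in C$ there is an invariant tensor $e_\lambda$ which acts on $V(\nu)$, $\nu\in C$, by $\delta_{\lambda,\nu}$.
\end{lemma}

\begin{proof}
The first two assertions follow by applying the Harish-Chandra homomorphism \cite[\S9]{Jan} to the image of $\tau$ in $U(\g)^G$. Since $d_i\le h<p$, each $c_i$ lifts to an invariant tensor by symmetrization. Products of these tensors give the third assertion, by induction on $k$. The last one holds because the invariants separate the $W$-orbits.
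\end{proof}

\section{Graded characters}

\subsection{Graded character of the symmetric algebra}

For $t\in X^{\reg}$ set $s_t(q)=\sum_k[S^k(\g)](t)\,q^k=\sum_{\lambda\in C}M_\lambda(q)\chi_\lambda(t)$.

\begin{theorem}\label{th_char}
For every $t\in X^{\reg}$,
\[
s_t(q)=\frac{(1-q^p)^r}{\det(1-q\Ad t)}=\Bigl(\frac{1-q^p}{1-q}\Bigr)^r\prod_{\alpha\in R}\frac1{1-q\alpha(t)} .
\]
Moreover $S^k(\g)=0$ for $k>N$, and $S^N(\g)\simeq\mathbf 1$.
\end{theorem}

Write $\log s_t(q)=\sum_{k\ge1}b_k(t)q^k/k$. We treat separately the indices prime to $p$ and those divisible by $p$.

\begin{lemma}\label{lem_prime}
If $p\nmid j$, then $b_j(t)=\tr(\Ad t^j)$.
\end{lemma}

\begin{proof}
Identify the $j$-th roots of unity in $\F$ and in $\mathbb C$. For an object $Y$, the cyclic permutation $\sigma$ splits $Y^{\otimes j}$ into eigenobjects $Y_\eta$, where $\eta^j=1$. The projectors already exist for the tilting module $Y^{\otimes j}$, so a computation on weight spaces gives $\sum_\eta\eta\,[Y_\eta](t)=[Y](t^j)$. For graded $Y$ the same formula holds, with $q$ replaced by $q^j$ on the right.

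Take $Y=S(\g)$. Then $Y^{\otimes j}=S(\g\otimes\F^j)$, and $\sigma$ is induced by the cyclic permutation of $\F^j$. Diagonalizing this permutation gives
\[
\prod_{\eta^j=1}s_t(\eta q)=s_{t^j}(q^j).
\]
The coefficient of $q^j$ in the logarithm is $b_j(t)$ on the left and $b_1(t^j)=\tr(\Ad t^j)$ on the right.
\end{proof}

\begin{lemma}\label{lem_div}
If $p\mid k$, then $b_k(t)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $B=\F[\epsilon]/(\epsilon^p)$, graded by the degree in $\epsilon$, and let $d=\partial/\partial\epsilon$. Consider the bigraded algebra $Y=S(\g\otimes B)$. Its character is $\prod_{i=0}^{p-1}s_t(z^iq)$, where $z$ records the degree in $\epsilon$. Extend $d$ to a derivation of $Y$. Then $d^p$ is a derivation which kills the generators, so $d^p=0$.

For $a\in B$, the map $x\otimes(y\otimes a')\mapsto[x,y]\otimes aa'$ extends by the Leibniz rule to a morphism $\varrho_a:\g\otimes Y\to Y$. We have $[d,\varrho_a]=\varrho_{da}$, and $\varrho_1$ is the natural action of $\g$ on $Y$.

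Fix $\lambda\in C$ with $\lambda\ne0$. The tensor $e_\lambda$ has no constant term, since it kills $V(0)$. Let $H:Y\to Y$ be obtained by letting each homogeneous component of $e_\lambda$ act with its first factor through $\varrho_{\epsilon^{p-1}}$ and its other factors through $\varrho_1$. Since $d^{p-1}\epsilon^{p-1}=(p-1)!=-1$, we get
\[
\sum_{i=0}^{p-1}d^iHd^{p-1-i}=(\operatorname{ad}d)^{p-1}(H)=-e_\lambda .
\]
On the finite-dimensional space $Y_\lambda^k=\Hom_\V(V(\lambda),S^k(\g\otimes B))$, the tensor $e_\lambda$ acts as the identity. The last formula then shows that $\ker d^{p-1}\subset\operatorname{im}d$ on $Y^k_\lambda$. So all Jordan blocks of $d$ on $Y_\lambda^k$ have size $p$. As $d$ is homogeneous of degree $-1$ in $\epsilon$, the graded dimension of $Y^k_\lambda$ is divisible by $1+z+\dots+z^{p-1}$.

Put $z=\zeta=e^{2\pi i/p}$. Only $\lambda=0$ then contributes to the character of $Y$, so $\prod_is_t(\zeta^iq)$ does not depend on $t$. Its logarithm is $p\sum_{p\mid k}b_k(t)q^k/k$.
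\end{proof}

\begin{proof}[Proof of Theorem \ref{th_char}]
When $p\mid k$ we have $\tr(\Ad t^k)=\dim\g$. By the two lemmas, $s_t(q)\det(1-q\Ad t)$ is therefore independent of $t$. We compute it at the point $t_0$ such that $\alpha(t_0)=\zeta$ for every simple root $\alpha$. This point is regular because $p>h$, and it lies in the principal torus. We can thus use (A).

The restriction of $\g$ to the principal $SL_2$ is tilting. Its character is the sum of the Weyl characters of highest weights $2m_i$. Write it as $\bigoplus_{j=1}^aL_{n_j}\oplus Y$, with $n_j$ odd and $Y$ negligible. No $n_j$ equals $1$. Indeed, only the Weyl characters of highest weights $0,2p-2,2p,\dots$ contribute to the multiplicity of $L_1$, while $2\le2m_i\le2p-4$.

The eigenvalues of $t_0$ on $L_{n_j}$ are distinct $p$-th roots of unity. Hence $(1-q^p)/\det(1-qt_0\mid L_{n_j})$ is a polynomial of degree $p-n_j$. It is the graded character of $S(L_{n_j})$ at $t_0$, because Molien's formula holds in degrees less than $p$ and (B) applies in the others.

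The character of $Y$ vanishes at $t_0,\dots,t_0^{p-1}$. So all $p$-th roots of unity have the same multiplicity as eigenvalues of $t_0$ on $Y$. The weights of $Y$ are of the form $2i$ with $|i|<p$, so this multiplicity is the dimension $r-a$ of the zero weight space of $Y$. Thus $\det(1-qt_0\mid Y)=(1-q^p)^{r-a}$ and
\[
s_{t_0}(q)=\prod_{j=1}^a\frac{1-q^p}{\det(1-qt_0\mid L_{n_j})}=\frac{(1-q^p)^r}{\det(1-q\Ad t_0)} .
\]
This proves the formula. By (A) and (B), $S^k(\g)=0$ for $k>\sum_j(p-n_j)=N$. Finally the formula shows that $s_t$ is monic of degree $N$ for all $t$, so $S^N(\g)\simeq\mathbf 1$.
\end{proof}

\subsection{A formula of Hesselink type}

\begin{theorem}\label{th_hes}
For every $\lambda\in C$ we have
\[
M_\lambda(q)=\frac{(1-q^p)^r}{\prod_{i}(1-q^{d_i})}\sum_{\nu\in Q}K_{\lambda,p\nu}(q).
\]
In particular the right hand side belongs to $\mathbb N[q]$. Moreover $q^NM_\lambda(q^{-1})=M_\lambda(q)$, and
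\begin{equation}\label{atone}
M_\lambda(1)=\sum_{\nu\in C}[V(\lambda)\otimes V(\nu):V(\nu)]=\frac1{|W|}\sum_{t\in X^{\reg}}\chi_\lambda(t),
\end{equation}
where the multiplicities are taken in $\V$.
\end{theorem}

\begin{proof}
By Theorem \ref{th_char} and (\ref{orth}), after changing $t$ into $t^{-1}$,
\[
M_\lambda(q)=\Bigl(\frac{1-q^p}{1-q}\Bigr)^r\frac1{|W|p^r}\sum_{t\in X^{\reg}}\chi_\lambda(t)\prod_{\alpha\in R}\frac{1-\alpha(t)}{1-q\alpha(t)} .
\]
Multiply each term by the identity (\ref{mac}) evaluated at $t$. The $|W|$ resulting sums over $t$ are equal, so
\begin{equation}\label{half}
M_\lambda(q)=\frac{(1-q^p)^r}{\prod_i(1-q^{d_i})}\ \frac1{p^r}\sum_{t\in X}\chi_\lambda(t)\prod_{\alpha\in R^+}\frac{1-\alpha(t)^{-1}}{1-q\alpha(t)^{-1}} .
\end{equation}
Here we could add the nonregular $t$, which contribute $0$. Averaging over $X$ selects the exponents $\mu\in pQ$ in (\ref{genK}). This gives the formula.

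The symmetry follows from $q^Ns_t(q^{-1})=s_t(q)$. Finally $s_t(1)=p^r/\delta(t)=\sum_{\nu\in C}|\chi_\nu(t)|^2$ by (\ref{orth}). Hence
\begin{equation}\label{ungraded}
S(\g)\simeq\bigoplus_{\nu\in C}V(\nu)\otimes V(\nu)^*
\end{equation}
as objects of $\V$, and both equalities in (\ref{atone}) follow.
\end{proof}

\subsection{A filtration on the fusion spaces}

Consider in $\V$ the algebra $E=\bigoplus_{\nu\in C}\End(V(\nu))$, where $\End(V)=V\otimes V^*$. The action of $\g$ defines an algebra morphism $\pi:T\to E$. Let $E_{\le k}$ be the image of $T_{\le k}$, \emph{taken in $\V$}.

\begin{theorem}\label{th_filt}
The morphism $\pi$ is surjective and induces an isomorphism of graded algebras $S(\g)\simeq\gr E$. Consequently the subspaces $J^k_\lambda=\Hom_\V(V(\lambda),E_{\le k})$ form a filtration of
\[
\bigoplus_{\nu\in C}\Hom_\V\bigl(V(\lambda)\otimes V(\nu),V(\nu)\bigr)
\]
such that $M_\lambda(q)=\sum_k\dim(J_\lambda^k/J_\lambda^{k-1})\,q^k$.
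\end{theorem}

\begin{proof}
By Lemma \ref{lem_centre}, the image of $\pi$ contains the unit of each factor of $E$. So it suffices to show, for $V=V(\nu)$, that the image $I$ of $T\to\End(V)$ is all of $\End(V)$.

The tensor $e_0$ acts on $V\otimes V^*$ as the projection onto its unique summand $\mathbf 1$, namely $(\dim V)^{-1}\mathrm{coev}\circ\mathrm{ev}$. Regard this endomorphism as a morphism $\mathbf 1\to\End(V)\otimes\End(V^*)$. Up to a nonzero scalar it is the coevaluation of $\End(V)$, hence a nondegenerate copairing. On the other hand, $T$ acts on a tensor product through its coproduct, so this morphism factors through $I\otimes\End(V^*)$. Therefore $I=\End(V)$.

The relation $xy-yx=[x,y]$ holds in $E$. Thus $\gr E$ is commutative and generated by the image of $\g$, which gives a surjection $S(\g)\to\gr E$. By (\ref{ungraded}), the two sides have the same finite length.
\end{proof}

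\section{Invariants and covariants}

\subsection{The invariants of $S(\g)$}

The $\mathbb F_p$-structure $P/pP$ of $\h^*$ defines the Frobenius map $\Fr:\h^*\to\h^*$, which raises the coordinates to the $p$-th power. It is $W$-equivariant and homogeneous of degree $p$. So there are unique $f_i\in\F[\h^*]^W$ such that
\begin{equation}\label{frob}
\Fr=\sum_{i=1}^rf_i\,\nabla c_i,\qquad\deg f_i=p-m_i .
\end{equation}

\begin{lemma}\label{lem_points}
The polynomials $f_1,\dots,f_r$ form a regular sequence in $\F[\h^*]$. The ideal $J=(f_1-1,f_2,\dots,f_r)$ is the ideal of the set of regular points of $P/pP$.
\end{lemma}

\begin{proof}
By (\ref{frob}), the only common zero of the $f_i$ is $0$. This gives the first assertion. Since $\nabla c_1=x$, we have
\begin{equation}\label{frob2}
\Fr(x)-x=\sum_i(f_i-\delta_{i,1})\nabla c_i .
\end{equation}
So $J$ contains the ideal of $P/pP$. It is therefore the ideal of a subset of $P/pP$. This subset contains the regular points, because the $\nabla c_i$ are independent at those points.

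Now let $\alpha\in R$ and put $a(x)=\langle x,\alpha^\vee\rangle$. Each polynomial $a(\nabla c_i)$ changes sign under $s_\alpha$, so is divisible by $a$. Apply $a$ to (\ref{frob2}) and divide by $a$. We obtain $a^{p-1}-1\in J$. Hence all zeros of $J$ are regular.
\end{proof}

Let $Z=\Hom_\V(\mathbf 1,S(\g))$ be the graded algebra of invariants.

\begin{theorem}\label{th_inv}
There is an isomorphism of graded algebras
\[
Z\simeq\F[\h^*]^W/(f_1,\dots,f_r)
\]
which sends the class of an invariant tensor to the class of its restriction. In particular
\[
M_0(q)=\prod_{i=1}^r\frac{1-q^{p-m_i}}{1-q^{d_i}}=\prod_{i=1}^r\frac{1-q^{p-h+m_i}}{1-q^{d_i}} .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th_filt}, $Z$ is the associated graded of $\Hom_\V(\mathbf 1,E)$. The latter is the algebra of functions on $C$. Through $\nu\mapsto\nu+\rho$ and Lemma \ref{lem_points}, we identify it with $(\F[\h^*]/J)^W$.

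Since $\V$ is semisimple and all its morphisms lift, $\Hom_\V(\mathbf 1,E_{\le k})$ is the image of $T_{\le k}^G$. By Lemma \ref{lem_centre}, this is the image of the invariant polynomials of degree at most $k$. The leading forms $f_i$ of the generators of $J$ form a regular sequence, so they generate the ideal of leading forms of $J$. As taking $W$-invariants is exact, we obtain $Z\simeq\F[\h^*]^W/(f_1,\dots,f_r)$. The description of the map follows from Lemma \ref{lem_centre}, and the Hilbert series is that of a complete intersection.
\end{proof}

We deduce an identity in which neither $p$ nor $\V$ appears.

\begin{corollary}\label{cor_ct}
Let $m\ge1$ be an integer which is not divisible by any bad prime. Let $X_m$ be the group of homomorphisms from $Q$ to the $m$-th roots of unity. Then
\[
\frac1{m^r}\sum_{t\in X_m}\prod_{\alpha\in R^+}\frac{1-\alpha(t)}{1-q\alpha(t)}=\prod_{i=1}^r\frac{1-q^{m-m_i}}{1-q^m}.
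\]
\end{corollary}

\begin{proof}
When $m$ is a prime greater than $h$, compare Theorem \ref{th_inv} with (\ref{half}) for $\lambda=0$. For the general case, fix $0<q<1$. If $y^m=1$, then
\[
\frac{1-y}{1-qy}=1+\frac{1-q^{-1}}{1-q^m}\sum_{n=1}^mq^ny^n .
\]
So the left hand side equals
\[
\sum_{\Sigma\subset R^+}\Bigl(\frac{1-q^{-1}}{1-q^m}\Bigr)^{|\Sigma|}\ \sum_{\nu\in Q}\ \sum_{n\in m\Pi_{\Sigma,\nu}\cap\mathbb Z^\Sigma}q^{\sum_\alpha n_\alpha},
\]
where $\Pi_{\Sigma,\nu}=\{x\in(0,1]^\Sigma\mid\sum_\alpha x_\alpha\alpha=\nu\}$. Only finitely many of these half-open polytopes are nonempty. At a vertex, the nonintegral coordinates are indexed by linearly independent roots. Hence the vertices have a common denominator $D$ whose prime factors are all bad.

Multiply the difference of the two sides by $(1-q^m)^{|R^+|}$. By Ehrhart theory, on each residue class of $m$ modulo $D$ the result is a finite sum $\sum_ju_j(m)q^{mj/D}$, where the $u_j$ are polynomials. If the class is prime to $D$, this sum vanishes at infinitely many primes by Dirichlet's theorem. It is therefore identically zero.
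\end{proof}

\subsection{A system of parameters of degree $p-h$}\label{sec_hsop}

The relation of lowest degree in Theorem \ref{th_inv} is $f_r$, of degree $p-h+1$. It determines all the others. Let $A$ be the quotient of $\F[\h^*]$ by the $r$ partial derivatives of $f_r$.

\begin{proposition}\label{prop_A}
The algebra $A$ is a finite-dimensional complete intersection and $A^W=Z$. Its graded character is
\[
w\longmapsto\frac{\det(1-q^{p-h}w)}{\det(1-qw)} .
\]
Its socle $A_N$ is $W$-invariant, and the pairings $A_k\times A_{N-k}\to A_N$ are perfect.
\end{proposition}

\begin{proof}
Let $D_i$ be the derivative along the vector field $\nabla c_i$. An invariant in the ideal defining $A$ has the form $(\nabla f_r,\xi)$ for a polynomial map $\xi$. By averaging, we can take $\xi$ equivariant. So these invariants form the ideal of $\F[\h^*]^W$ generated by $D_1f_r,\dots,D_rf_r$. We claim that it equals $(f_1,\dots,f_r)$.

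Write $D_i\nabla c_l=\sum_j\Gamma_{il}^j\nabla c_j$ with $\Gamma_{il}^j$ invariant. All derivatives of $\Fr$ vanish. Applying $D_i$ to (\ref{frob}) and taking the coefficient of $\nabla c_r$ thus gives
\[
D_if_r=-\sum_l\Gamma_{il}^rf_l .
\]
Since $\deg\Gamma^r_{il}=m_i+m_l-h$, the determinant of $(\Gamma_{il}^r)$ is a constant. We must show that it is nonzero. Take the scalar product of $D_i\nabla c_l$ with $x$. Euler's formula gives
\[
m_l\,(\nabla c_i,\nabla c_l)=\sum_jd_j\,c_j\,\Gamma_{il}^j .
\]
Let $v\ne0$ be a common zero of $c_1,\dots,c_{r-1}$. Then $c_r(v)\neq0$ and
\[
h\,c_r(v)\,\Gamma^r_{il}(v)=m_l\,(\nabla c_i(v),\nabla c_l(v)).
\]
So it suffices to prove that $v$ is regular.

Let $\eta\in\F$ be a primitive $h$-th root of unity. The invariants agree at $v$ and $\eta v$, so $\eta v=wv$ for some $w\in W$. The stabilizer of the line $\F v$ acts on it by a character. As $p\nmid|W|$, this character also occurs on a line in the complex reflection representation. On that line, $w$ has an eigenvalue of order $h$ and the stabilizer of $v$ acts trivially. But an eigenvector for an eigenvalue of order $h$ is conjugate to an eigenvector of a Coxeter element, and is regular \cite[\S\S3--4]{Spr}. So $v$ has trivial stabilizer, and the claim follows.

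Thus $A^W=Z$. The ideal of $A$ contains the $f_i$, so $A$ is finite-dimensional. It is then a complete intersection, whose relations span a copy of the reflection representation in degree $p-h$. The Koszul complex gives its character. Its socle has degree $r(p-h-1)=N$, and is invariant because $Z_N\ne0$. The pairings are perfect since $A$ is Gorenstein.
\end{proof}

\subsection{Covariants of small representations}

We need two lemmas. The first is a graded form of the theorem of Larson and Sweedler \cite{LS}.

\begin{lemma}\label{lem_frob}
The products $S^k(\g)\otimes S^{N-k}(\g)\to S^N(\g)\simeq\mathbf 1$ are nondegenerate.
\end{lemma}

\begin{proof}
Write $S=S(\g)$. It is a graded Hopf algebra in $\V$ in which $\g$ is primitive. We use elements to describe morphisms. Let $I\subset S^k$ be a nonzero subobject such that $\g\cdot I=0$ for the product of $S$. We first show that $k=N$.

Define $\vartheta:S^*\otimes I\to S$ by $\vartheta(\xi\otimes y)=(\xi\otimes1)\Delta(y)$. It sends $(S^j)^*\otimes I$ to $S^{k-j}$. For $x\in\g$ we have $\Delta(x)\Delta(y)=0$, hence $x\,\vartheta(\xi\otimes y)=-\vartheta((\xi\circ x)\otimes y)$. So $\ker\vartheta$ is stable under the transposed multiplication by $\g$, which lowers $j$. For $j>0$ this operation kills no nonzero subobject of $(S^j)^*\otimes I$, because $S^j=\g\cdot S^{j-1}$. As $\vartheta$ is injective for $j=0$, it is injective for all $j$. Taking $j=N$ gives $k=N$.

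Now let $I_k\subset S^k$ be the kernel of the pairing with $S^{N-k}$. Then $I_N=0$ and $\g\cdot I_k\subset I_{k+1}$. By descending induction, $I_k=0$ for all $k$.
\end{proof}

A dominant weight $\lambda\in Q$ is small if and only if $\lambda\not\ge2\alpha_0$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots.

\begin{lemma}\label{lem_small}
If $\lambda$ is small, the coefficients on the simple roots of every weight of $V(\lambda)$ are less than $h$ in absolute value.
\end{lemma}

\begin{proof}
The weights lie between $w_0\lambda$ and $\lambda$, where $w_0$ is the longest element. So it suffices to treat $\lambda=\sum_in_i\alpha_i$. Write $\alpha_0=\sum_ja_j\alpha_j$, and let $\omega_i=\sum_j\omega_{ij}\alpha_j$ be the fundamental weights. Since $\lambda$ is small, $n_j\le2a_j-1$ for some $j$.

For each $i$, the vector $\lambda-(n_i/\omega_{ii})\omega_i$ is a combination of the $\alpha_l$ with $l\ne i$, and is dominant for these roots. Its coefficients are therefore nonnegative. Hence $n_i\le(2a_j-1)\omega_{ii}/\omega_{ij}$. By the tables of \cite{Bou}, this bound is at most $r$ in types $A_r$ and $B_r$, at most $\max(3,\frac32(r-1))$ in types $C_r$ and $D_r$, and at most $h/2$ in the exceptional types. In each case it is less than $h$.
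\end{proof}

\begin{theorem}\label{th_small}
For every $\lambda\in C$, the graded $Z$-module $\Hom_\V(V(\lambda),S(\g))$ is a subquotient of $\Hom_W(V(\lambda)_0,A)$. If $\lambda$ is small, then
\[
\Hom_\V(V(\lambda),S(\g))\simeq\Hom_W(V(\lambda)_0,A),
\]
and $M_\lambda(q)$ is given by (\ref{main3}).
\end{theorem}

\begin{proof}
Put $V=V(\lambda)$ and $\mathcal T_V=\bigoplus_k\Hom_G(V,\g^{\otimes k})$. There are two maps
\[
a_V:\mathcal T_V\to\Hom_\V(V,S(\g)),\qquad b_V:\mathcal T_V\to\Hom_W(V_0,A).
\]
The first is the natural one, and is surjective. The second is induced by restriction to $\h^*$. Both are compatible with multiplication by invariant tensors.

\emph{Step 1: the subquotient.} Let $\varphi\in\mathcal T_V$ and $\psi\in\mathcal T_{V^*}$ have degrees $k$ and $N-k$. Let $(v_i)$ be a basis of weight vectors of $V$, with dual basis $(v^i)$. Denote by $\langle\varphi,\psi\rangle\in Z_N$ the class of the invariant tensor $\sum_i\varphi(v_i)\otimes\psi(v^i)$.

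By definition, this pairing factors through $a_V$ and $a_{V^*}$. The induced pairing is perfect, by Lemma \ref{lem_frob} and because $\dim V\ne0$ in $\F$.

By Theorem \ref{th_inv}, the pairing can also be computed after restriction to $\h^*$, where only the $v_i$ of weight $0$ survive. Thus it is the pullback, under $b_V$ and $b_{V^*}$, of the natural pairing
\[
\Hom_W(V_0,A_k)\times\Hom_W(V_0^*,A_{N-k})\to A_N=Z_N .
\]
The latter is perfect by Proposition \ref{prop_A}. It follows that $\ker b_V\subset\ker a_V$, with equality if $b_{V^*}$ is surjective. Hence $\Hom_\V(V,S(\g))$ is a quotient of the image of $b_V$.

\emph{Step 2: $\lambda$ small and $p$ large.} In characteristic zero, Broer's theorem \cite{Bro} states that restriction
\[
\Hom_G(V,\Sym(\g))\to\Hom_W(V_0,\Sym(\h))
\]
is bijective for small $\lambda$. The target is finitely generated over the invariants. Its generators and the $c_i$ lift to tensors by symmetrization. These finitely many data are defined, and still generate, over $\mathbb Z[1/D]$ for some integer $D$. So $b_V$ and $b_{V^*}$ are surjective for all large $p$. For these primes the isomorphism follows from Step 1.

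\emph{Step 3: $\lambda$ small and $p$ arbitrary.} By Step 1 it suffices to compare dimensions. Proposition \ref{prop_A} gives
\[
\dim\Hom_W(V_0,A)=\frac1{|W|}\sum_{w\in W}\tr(w\mid V_0)\,(p-h)^{\dim\ker(w-1)},
\]
which is a polynomial in $p$.

For $\Sigma\subset R^+$, let $X_\Sigma$ be the subgroup of $X$ on which all $\alpha\in\Sigma$ are trivial. Since $p$ is not bad, $X_\Sigma$ has order $p^{r-\operatorname{rk}\Sigma}$ and depends only on $R\cap\mathbb Q\Sigma$. This root subsystem is $W$-conjugate to one generated by simple roots. By Lemma \ref{lem_small}, a weight $\mu$ of $V$ is therefore trivial on $X_\Sigma$ if and only if $\mu\in\mathbb Q\Sigma$. Inclusion--exclusion in (\ref{atone}) now gives
\[
M_\lambda(1)=\frac1{|W|}\sum_{\Sigma\subset R^+}(-1)^{|\Sigma|}\,p^{r-\operatorname{rk}\Sigma}\sum_{\mu\in\mathbb Q\Sigma}\dim V_\mu .
\]
This is again a polynomial in $p$. By Step 2 the two polynomials agree at all large primes, so they are equal.
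\end{proof}

\section{Duality and limits}

\subsection{A duality between $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n'}$}

Suppose that $p=2n+2n'+1$ is prime, with $n,n'\ge2$. For $\mathfrak{so}_{2n+1}$, the set $C$ consists of the partitions $\lambda$ with at most $n$ parts such that $\lambda_1\le n'$. For $\mathfrak{sp}_{2n'}$, it consists of the partitions $\mu$ with at most $n'$ parts such that $|\mu|$ is even and $\mu_1+\mu_2\le2n+1$. These sets are in bijection by
\[
\lambda^\sharp=\begin{cases}\lambda'&\text{if }|\lambda|\text{ is even},\\(2n+1-\lambda'_1,\lambda'_2,\lambda'_3,\dots)&\text{if }|\lambda|\text{ is odd}.\end{cases}
\]

\begin{theorem}\label{th_dual}
We have $M_\lambda^{\mathfrak{so}_{2n+1}}(q)=M_{\lambda^\sharp}^{\mathfrak{sp}_{2n'}}(q)$ for every $\lambda$ with at most $n$ parts such that $\lambda_1\le n'$.
\end{theorem}

\begin{proof}
The nontrivial $p$-th roots of unity form $n+n'$ pairs $\{\eta,\eta^{-1}\}$. A regular point $t$ for $\mathfrak{so}_{2n+1}$ acts on the vector representation $U$ with eigenvalues $1$ and $n$ of these pairs. The other $n'$ pairs are the eigenvalues of a regular point $t'$ for $\mathfrak{sp}_{2n'}$ on its vector representation $U'$. This defines a bijection between the orbits of regular points.

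In the representation ring of $\mathbb Z/p$, we have $U+U'=\Omega$, the regular representation. Hence
\[
\Lambda^2U=\Lambda^2\Omega-\Omega\,U'+\Sym^2U'=\Sym^2U'+(n-n')\,\Omega .
\]
The adjoint representations are $\Lambda^2U$ and $\Sym^2U'$, and $\Omega$ contributes a factor $1-q^p$ to $\det(1-q\,\cdot)$. So Theorem \ref{th_char} gives $s_t(q)=s_{t'}(q)$. By linear independence of characters, it remains to show that $\chi_\lambda(t)=\chi_{\lambda^\sharp}(t')$.

Let $\kappa$ be the conjugate of $\lambda^\sharp$. As partitions labelling $O_{2n+1}$-modules, $\kappa$ and $\lambda$ are equal or associated. Write $\mathbf h_j$ and $\mathbf e_j$ for the complete and elementary symmetric functions. The formulas for universal characters \cite{KT} give
\begin{align*}
\chi_\lambda(t)&=\det\bigl(\mathbf h_{\kappa_i-i+j}(U)-\mathbf h_{\kappa_i-i-j}(U)\bigr),\\
\chi_{\lambda^\sharp}(t')&=\det\bigl(\mathbf e_{\kappa_i-i+j}(U')-\mathbf e_{\kappa_i-i-j}(U')\bigr).
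\end{align*}
The determinants have size at most $2n+1$, so all indices are at most $n'+2n<p$. Since $\det(1-zt\mid U)\det(1-zt'\mid U')=1-z^p$, we have $\mathbf h_j(U)=(-1)^j\mathbf e_j(U')$ for $j<p$. Each term of the determinants has total degree congruent to $|\kappa|$ modulo $2$, and $|\kappa|$ is even. So the determinants are equal.
\end{proof}

\subsection{The limits of the polynomials $M_\lambda(q)$}

\begin{proposition}\label{prop_lim}
Let $\lambda\in C$ and suppose that $k\langle\theta,\alpha_0^\vee\rangle+h\le p$. Then the coefficient of $q^k$ in $M_\lambda(q)$ equals that in (\ref{hes}). In particular, coefficientwise,
\[
\lim_{p\to\infty}\frac{M_\lambda(q)}{M_0(q)}=K_{\lambda,0}(q).
\]
\end{proposition}

\begin{proof}
We have $k<p$, so $S^k(\g)$ is the image in $\V$ of the tilting module $\Sym^k(\g)$. A dominant weight $\kappa$ of this module satisfies $\kappa\le k\theta$. Hence $\langle\kappa+\rho,\alpha_0^\vee\rangle\le k\langle\theta,\alpha_0^\vee\rangle+h-1<p$. So $\Sym^k(\g)$ decomposes as in characteristic zero, and none of its summands is negligible.
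\end{proof}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i)}$ In types $B$ and $C$ we have $\langle\theta,\alpha_0^\vee\rangle=2$. So both sides of Theorem \ref{th_dual} agree with their characteristic zero counterparts in degrees $k\le\min(n,n')$. Dividing by $M_\emptyset(q)$ and letting $n,n'\to\infty$ gives Lecouvey's duality (\ref{lecdual}).

\noindent$\mathrm{(ii)}$ One can also fix $n$ and let only $n'$ grow. This gives
\[
K^{\mathfrak{so}_{2n+1}}_{\lambda,\emptyset}(q)=\lim_{n'\to\infty}M^{\mathfrak{sp}_{2n'}}_{\lambda^\sharp}(q)\big/M^{\mathfrak{sp}_{2n'}}_{\emptyset}(q).
\]
The duals of the orthogonal generalized exponents of finite rank are thus symplectic ones of infinite rank and \emph{finite level}. This explains why (\ref{lecdual}) has no direct analogue in finite rank.

\subsection{Some explicit formulas}

We keep $p=2n+2n'+1$. Theorem \ref{th_inv} gives $M_\emptyset(q)=\qbin{n+n'}{n}_{q^2}$ in both types. When $2l>n$, the label $(1^{2l})$ below stands for $(1^{2n+1-2l})$.

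\begin{proposition}
For $0\le l\le n$,
\[
M^{\mathfrak{so}_{2n+1}}_{(1^{2l})}(q)=M^{\mathfrak{sp}_{2n'}}_{(2l)}(q)=q^l\,\qbin{n+n'-l}{n'}_{q^2}\qbin{n'+l-1}{l}_{q^2}.
\]
\end{proposition}

\begin{proof}
The first equality is Theorem \ref{th_dual}. The module $\Lambda^{2l}U$ is small. Its zero weight space is induced from the subgroup of type $B_l\times B_{n-l}$, with the character which is $-1$ on the sign changes of the first factor and $1$ on the other generators. By Proposition \ref{prop_A}, $A$ has the same graded character as $(\F[x]/(x^{2n'+1}))^{\otimes n}$, on which $W$ acts by signed permutations. Theorem \ref{th_small} and Frobenius reciprocity now give
\[
M^{\mathfrak{so}_{2n+1}}_{(1^{2l})}(q)=\mathbf h_l(q,q^3,\dots,q^{2n'-1})\;\mathbf h_{n-l}(1,q^2,\dots,q^{2n'}),
\]
which is the stated product.
\end{proof}

After division by $M_\emptyset(q)$, this product tends to $q^l/\prod_{i=1}^l(1-q^{2i})$ as $n,n'\to\infty$. This is the formula of \cite{Lec} for a symplectic row and an orthogonal column.

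\begin{example}
Take $G=SL_3$ and $p=7$. Then $N=6$ and $C=\{0,\theta,2\theta,3\omega_1,3\omega_2\}$. One finds
\begin{gather*}
M_0=1+q^2+q^3+q^4+q^6,\qquad M_\theta=q+q^2+q^3+q^4+q^5,\\
M_{3\omega_1}=M_{3\omega_2}=q^3,\qquad M_{2\theta}=q^2+q^4 .
\end{gather*}
The first four polynomials are given by (\ref{main3}). The weight $2\theta$ is not small, and its generalized exponent $3$ has disappeared.
\end{example}

\noindent\textbf{Remark:} Two questions remain open. Our proof that (\ref{main1}) has nonnegative coefficients requires the level to be prime, although Corollary \ref{cor_ct} does not. Moreover, we have no combinatorial statistic which computes $M_\lambda(q)$ for general $\lambda$.

\end{document}
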